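\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On a new infinite family of primitive\\ $P$- and $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 3-class schemes of Hollmann--Xiang and Penttila--Williford, which Monzillo and Siciliano proved to be isomorphic, form one of the few known infinite families of primitive $Q$-polynomial association schemes. They arise by splitting the edge set of a strongly regular graph, and they are not $P$-polynomial.

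In this paper we split a different strongly regular graph and obtain, for every odd power $q$ of $2$, a primitive 3-class scheme on $q^3(q^2+q+2)$ vertices which is both $Q$-polynomial and $P$-polynomial. This gives an infinite family of primitive $Q$-polynomial distance-regular graphs with new intersection arrays. The vertices are the points and the point--plane flags of $\AG(3,q)$, and adjacency is defined by the norm of $\F_{q^3}$ over $\F_q$. For $q>2$ the graphs do not have classical parameters. We also determine their automorphism groups, which have two orbits on the vertices.
\end{abstract}

{\it Keywords: Association scheme, Distance-regular graph, Finite geometry}

{\it Math. Subj. Class.: 05E30, 51E20}

\section{Introduction}

Consider a symmetric association scheme $\mathfrak X=(X,\{R_i\}_{0\le i\le d})$ with adjacency matrices $A_0,\ldots,A_d$ and primitive idempotents $E_0,\ldots,E_d$. Its {\em first eigenmatrix} $P$ is given by $A_i=\sum_jP_{ji}E_j$. The scheme is {\em primitive} if all the graphs $(X,R_i)$, $i\ge1$, are connected.

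We call $\mathfrak X$ {\em $P$-polynomial} if the relations can be ordered so that each $A_i$ is a polynomial of degree $i$ in $A_1$. This means that $(X,R_1)$ is a distance-regular graph of diameter $d$ whose distance relations are the $R_i$. We call $\mathfrak X$ {\em $Q$-polynomial} if the idempotents can be ordered so that each $E_i$ is a polynomial of degree $i$ in $E_1$ for the entrywise product. Both notions go back to Delsarte \cite{del}; general references are \cite{bi,bcn,dkt}.

Primitive $Q$-polynomial schemes with $d\ge3$ are hard to find; see the census in \cite{mmw}. Penttila and Williford \cite{pw} obtained an infinite family with $d=3$ from relative hemisystems of $H(3,q^2)$, $q$ even. Monzillo and Siciliano \cite{ms} then showed that these schemes coincide with earlier ones of Hollmann and Xiang \cite{hx}. They also remarked that each of them comes from a strongly regular graph by splitting one relation in two.

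The schemes with both polynomial properties are the subject of the classification programme of Bannai and Ito \cite{bi}, and here the supply of parameters has been static for a long time. To the best of our knowledge, every known infinite family of primitive $Q$-polynomial distance-regular graphs with $d\ge3$ either has {\em classical parameters}, or consists of polygons, Odd graphs, folded cubes, folded halved cubes or folded Johnson graphs. All of their intersection arrays already occur in the 1989 monograph \cite{bcn}. Later constructions, such as the twisted Grassmann graphs \cite{dk} and the recent families of Qiao, Xia, Ge and Koolen \cite{qxgk}, give new graphs with classical arrays.

It is thus natural to ask whether any further infinite family of arrays is realized. We show that one is, and that it again comes from splitting a strongly regular graph.

Let $q=2^h$ with $h$ odd. Identify the points of the affine space $\AG(3,q)$ with the elements of $\F_{q^3}$. Let $N:\F_{q^3}\to\F_q$ be the norm and $\tr:\F_q\to\F_2$ the absolute trace. By a {\em flag} we mean a pair $(p,\Pi)$, where $\Pi$ is a plane of $\AG(3,q)$ and $p\in\Pi$. Let $\Delta_q$ be the graph whose vertices are the points and the flags, and whose edges are exactly the following:
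\begin{itemize}
\item a point $a$ is adjacent to a flag $(p,\Pi)$ if $a\in\Pi$ and $\tr N(a+p)=1$;
\item two flags $(p,\Pi)$ and $(p',\Pi')$ are adjacent if $\Pi\cap\Pi'$ is a line and $\tr N(x+p)=\tr N(x+p')$ for every point $x$ of this line.
\end{itemize}

\begin{maintheorem}
Let $q=2^h$ with $h$ odd.
\begin{itemize}
\item[(a)] $\Delta_q$ is a primitive $Q$-polynomial distance-regular graph of diameter $3$ on $q^3(q^2+q+2)$ vertices. Its intersection array $\{b_0,b_1,b_2;c_1,c_2,c_3\}$ is given by
\begin{gather*}
b_0=\frac{q(q+1)(q^2+q+1)}2,\qquad b_1=\frac{(q-1)(q+2)(q^2+1)}2,\\
b_2=\frac{q^2(q+1)}4,\qquad c_1=1,\\
c_2=\frac{q(q+1)(q+2)}4,\qquad c_3=\frac{q(q+1)(q^2+1)}2 .
\end{gather*}
\item[(b)] If $q>2$, then $\Delta_q$ does not have classical parameters.
\item[(c)] If $q>2$, then the automorphisms of $\Delta_q$ are precisely those induced by the maps $x\mapsto ax^\sigma+b$, where $a,b\in\F_{q^3}$, $N(a)=1$ and $\sigma\in\mathrm{Aut}(\F_{q^3})$. They form a group of order $3hq^3(q^2+q+1)$ with two orbits, the points and the flags.
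\end{itemize}
\end{maintheorem}

For $q=2$ the array is that of the halved 7-cube. The first new graph is $\Delta_8$, which has $37888$ vertices and intersection array
\[
\{2628,\,2275,\,144;\ 1,\,180,\,2340\}.
\]

The proof represents the vertices by vectors of $\R^{q^3}$ which fall into $q^2+q+2$ orthogonal bases and have cosines $0$ and $\pm1/q$. Two properties of the norm then do the work. Its third derivative is a determinant, and this forces the product of the cosines around any triangle to be nonnegative. It has no nontrivial zero, and for $h$ odd this places all the vectors on one affine hyperplane. The rest is linear algebra.

The pairs at odd distance in $\Delta_q$ form a strongly regular graph with the parameters found by Wallis \cite{wal}. The Johnson graph $J(7,3)$ and the sporadic Moscow--Soicher graph \cite[Section 3.2]{dkt} also split strongly regular graphs in this way. Selecting one vector on each line of a system of lines by means of a hyperplane is the reversal of the extended $Q$-bipartite double of \cite{mmw}, an idea that we take from \cite{pw}. Orthogonal bases built from binary quadratic forms are familiar from Kerdock codes \cite{ccks}, and systems of bases with cosines $0,\pm\alpha$ are studied in \cite{ns,suda}. The third derivative of a cubic function plays a similar role, as an associator, in code loops \cite{gr}.

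Section \ref{sec:prel} collects the facts we need about distance-regular graphs and the norm. In Section \ref{sec:con} we construct the vectors, and in Section \ref{sec:proof} we prove the Main Theorem.

\section{Preliminaries}\label{sec:prel}

We write $I$ for the identity matrix, $J$ for the all-one matrix and $\one$ for an all-one vector. The entrywise product is denoted by $\circ$, and the column space of a matrix $M$ by $\col M$. If $M$ is the Gram matrix of a family of real vectors $(u_\xi)_{\xi\in X}$, then $\col M$ consists of the functions $\xi\mapsto y\cdot u_\xi$, where $y$ runs over the ambient space.

\subsection{Distance-regular graphs}

A 3-class scheme is $P$-polynomial, in the given ordering, if and only if
\begin{equation}\label{eq:rec}
A_1A_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}\qquad(i=1,2,3)
\end{equation}
with $c_2,c_3>0$, where $A_4=0$. The coefficients, together with $c_1=1$, are then the intersection numbers of the distance-regular graph $(X,R_1)$, and $a_3=b_0-c_3$; see \cite[Sections 2.7 and 4.1]{bcn}.

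This graph has {\em classical parameters} $(3,b,\alpha,\beta)$ if
\begin{equation}\label{eq:class}
b_i=([3]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]),
\end{equation}
where $[i]=1+b+\cdots+b^{i-1}$. In that case $b$ is an integer different from $0$ and $-1$ \cite[Proposition 6.2.1]{bcn}.

\subsection{The norm of a cubic extension}

From now on $q=2^h$ with $h$ odd, so that $t\mapsto t^3$ permutes $\F_q$. We regard $V=\F_{q^3}$ as a vector space over $\F_q$, and $\spn{\cdots}$ denotes the $\F_q$-span. Let $T:V\to\F_q$ be the trace, and put $\psi(t)=(-1)^{\tr t}$ for $t\in\F_q$. Define
\begin{align*}
\gamma(x,y)&=T(x^{q+q^2}y),\\
B(x,y)&=\gamma(x,y)+\gamma(y,x),\\
D(x,y,z)&=T\big((x^qy^{q^2}+x^{q^2}y^q)z\big).
\end{align*}
The function $\gamma$ is a quadratic form in its first argument and is linear in its second. The function $D$ is the Moore determinant of $x,y,z$. Thus it is an alternating trilinear form, and it vanishes exactly when $x,y,z$ are linearly dependent over $\F_q$. Expanding the products gives
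\begin{align}
N(x+y)&=N(x)+N(y)+B(x,y),\label{eq:N}\\
\gamma(x+y,z)&=\gamma(x,z)+\gamma(y,z)+D(x,y,z).\label{eq:gamma}
\end{align}
For $g,x\in V$ set
\[
\rho_g(x)=\gamma(x,g)^2+\gamma(g,x).
\]
We have $B(x,tg)=t\gamma(x,g)+t^2\gamma(g,x)$ for $t\in\F_q$, and $\psi(c)=\psi(c^2)$ for $c\in\F_q$. Hence
\begin{equation}\label{eq:Brho}
\psi(B(x,tg))=\psi(t^2\rho_g(x)).
\end{equation}
Moreover, \eqref{eq:gamma} yields
\begin{align}
\rho_g(x+y)&=\rho_g(x)+\rho_g(y)+D(x,y,g)^2,\label{eq:rho1}\\
\rho_{g+g'}(x)&=\rho_g(x)+\rho_{g'}(x)+D(g,g',x).\label{eq:rho2}
\end{align}

\begin{lemma}\label{lem:norm}
Let $\pi$ be a $2$-dimensional subspace of $V$.
\begin{itemize}
\item[(i)] The restriction of $B$ to $\pi\times\pi$ is additive in each argument, and $\rho_g$ is additive on $\pi$ for each $g\in\pi$.
\item[(ii)] $\sum_{x\in\pi}\psi(N(x))=-q$.
\item[(iii)] For each nonzero $a\in\pi$, the character $x\mapsto\psi(B(a,x))$ of $\pi$ is nontrivial.
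\item[(iv)] If $g,g'$ is a basis of $\pi$, then $x\mapsto(\rho_g(x),\rho_{g'}(x))$ is an isomorphism of additive groups from $\pi$ onto $\F_q^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{eq:gamma} and \eqref{eq:rho1}, since $D$ vanishes on $\pi$.

(ii) If $x\ne0$, then $N(x)\neq0$, so $t\mapsto N(tx)=t^3N(x)$ permutes $\F_q$. Therefore the nonzero vectors of $\spn x$ contribute $-1$ to the sum, and the total is $1-(q+1)$.

(iii) Let $Z$ be the subgroup of those $a\in\pi$ for which the character is trivial. Squaring (ii) and using \eqref{eq:N}, we get
\[
q^2=\sum_{a\in\pi}\psi(N(a))\sum_{x\in\pi}\psi(B(a,x))=q^2\sum_{a\in Z}\psi(N(a)).
\]
By \eqref{eq:N}, $a\mapsto\psi(N(a))$ is a character of $Z$, so the last sum is $0$ or $|Z|$. Hence $|Z|=1$.

(iv) If $\rho_g(x)=\rho_{g'}(x)=0$, then by \eqref{eq:Brho} the character $\psi(B(x,\cdot))$ is trivial on $\spn g$ and on $\spn{g'}$, hence on $\pi$. By (iii), $x=0$. So the map is an injective homomorphism between groups of order $q^2$.
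\end{proof}

\section{The explicit construction of the Euclidean representation}\label{sec:con}

Let $X$ be the vertex set of $\Delta_q$, and put
\[
w=q^2+q+2,\qquad v=q^3w.
\]
There are $q^2+q+1$ parallel classes of planes, and each class carries $q^3$ flags. Together with the $q^3$ points this gives $|X|=v$. The {\em direction} of a line or a plane is the subspace of $V$ of which it is a coset.

Equip $\R^V$ with the standard inner product. To each $\xi\in X$ we attach a vector $u_\xi\in\R^V$. For a point $a$ and a flag $(p,\Pi)$ these are
\[
u_a(x)=\begin{cases}q&\text{if }x=a,\\0&\text{otherwise,}\end{cases}
\qquad
u_{(p,\Pi)}(x)=\begin{cases}-\psi(N(x+p))&\text{if }x\in\Pi,\\0&\text{otherwise.}\end{cases}
\]
By the definition and Lemma \ref{lem:norm}(ii),
\begin{equation}\label{eq:hyp}
u_\xi\cdot u_\xi=q^2\quad\text{and}\quad \one\cdot u_\xi=q\qquad\text{for all }\xi\in X.
\end{equation}
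We say that two distinct vertices $\xi,\eta$ are {\em linked} if $u_\xi\cdot u_\eta\ne0$.

\begin{lemma}\label{lem:link}
\begin{itemize}
\item[(i)] No two points are linked. A point $a$ is linked to a flag $(p,\Pi)$ if and only if $a\in\Pi$.
\item[(ii)] Two flags whose planes are equal or parallel are not linked.
\item[(iii)] If $\Pi\cap\Pi'$ is the line $a+\spn g$, then $(p,\Pi)$ and $(p',\Pi')$ are linked if and only if
\[
\rho_g(a+p)=\rho_g(a+p').
\]
Each flag on $\Pi$ is linked to exactly $q$ flags on $\Pi'$.
\item[(iv)] If $\xi$ and $\eta$ are linked, then $u_\xi\cdot u_\eta=\pm q$, and its sign is that of $u_\xi(x)u_\eta(x)$ for every $x$ lying in both supports. Two vertices are adjacent in $\Delta_q$ if and only if $u_\xi\cdot u_\eta=q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear, and so is (ii) for disjoint planes. For distinct flags $(p,\Pi)$ and $(p',\Pi)$, equation \eqref{eq:N} shows that the inner product equals
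\[
\psi(N(p+p'))\sum_{x\in\Pi}\psi(B(p+p',x+p)).
\]
This is zero by Lemma \ref{lem:norm}(iii).

Now let $\xi=(p,\Pi)$ and $\eta=(p',\Pi')$ be as in (iii). By \eqref{eq:N} and \eqref{eq:Brho},
\[
u_\xi(a+tg)\,u_\eta(a+tg)=u_\xi(a)\,u_\eta(a)\,\psi\big(t^2(\rho_g(a+p)+\rho_g(a+p'))\big).
\]
If $\rho_g(a+p)=\rho_g(a+p')$, this function of $t\in\F_q$ is constant. Otherwise its sum is zero. This proves the criterion in (iii), and the number of linked flags follows from Lemma \ref{lem:norm}(iv). It also proves (iv) for two flags. For a point and a flag, (iv) is immediate from the definitions.
\end{proof}

\begin{corollary}\label{cor:frame}
$\sum_{\xi\in X}u_\xi u_\xi^{\top}=q^2wI$.
\end{corollary}

\begin{proof}
The points give an orthogonal basis of $\R^V$. By Lemma \ref{lem:link}(ii), so do the flags on any parallel class of planes. Each of these $w$ bases contributes $q^2I$.
\end{proof}

\begin{proposition}\label{prop:tri}
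If $\xi_1,\xi_2,\xi_3$ are pairwise linked, then
\[
(u_{\xi_1}\cdot u_{\xi_2})(u_{\xi_2}\cdot u_{\xi_3})(u_{\xi_3}\cdot u_{\xi_1})>0.
\]
\end{proposition}

\begin{proof}
It is enough to find a point $x$ in all three supports. Indeed, by Lemma \ref{lem:link}(iv), the product then has the sign of $(u_{\xi_1}(x)u_{\xi_2}(x)u_{\xi_3}(x))^2$. If one of the vertices is a point, we take that point as $x$.

So let $\xi_i=(p_i,\Pi_i)$, and suppose that the three planes have no common point. Any two of them meet in a line, and any two of these three lines are coplanar and disjoint. Hence the lines have a common direction $\spn g$, and we may write $\Pi_i\cap\Pi_j=a_k+\spn g$ whenever $\{i,j,k\}=\{1,2,3\}$. The three lines are not coplanar, because the planes are distinct. Therefore
\[
D(a_1+a_2,a_1+a_3,g)\ne0 .
\]
By Lemma \ref{lem:link}(iii) we have three equations $\rho_g(a_k+p_i)+\rho_g(a_k+p_j)=0$. Add them. By Lemma \ref{lem:norm}(i), applied to the direction of $\Pi_i$, the two terms involving $p_i$ sum to $\rho_g(a_j+a_k)$. Using \eqref{eq:rho1} we obtain
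\[
0=\rho_g(a_1+a_2)+\rho_g(a_1+a_3)+\rho_g(a_2+a_3)=D(a_1+a_2,a_1+a_3,g)^2,
\]
a contradiction.
\end{proof}

\section{The proof of the Main Theorem}\label{sec:proof}

Define matrices $K$, $S$ and $A$, indexed by $X$, by
\[
K_{\xi\eta}=\frac{u_\xi\cdot u_\eta}{q},\qquad S=K-qI,\qquad A=S\circ S .
\]
By Lemma \ref{lem:link}(iv), $S$ has zero diagonal and entries $0,\pm1$, and $A$ is the adjacency matrix of the relation of being linked. Put
\[
\kappa=q^2(q^2+q+1),\qquad\lambda=q^2(q+1).
\]
We shall use the identities
\begin{equation}\label{eq:num}
\kappa=\lambda+q^4,\qquad \kappa+q^2=q^2w,\qquad \kappa^2-q^4=v\lambda .
\end{equation}
Corollary \ref{cor:frame} shows that $K$ has rank $q^3$ and that $K^2=qwK$. Equivalently,
\begin{equation}\label{eq:S2}
S^2=\lambda S+\kappa I .
\end{equation}

\subsection{The strongly regular graph}

\begin{proposition}\label{prop:srg}
We have $A\one=\kappa\one$ and
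\begin{equation}\label{eq:A2}
A^2=q^4I+\lambda J .
\end{equation}
Thus the linked pairs form a strongly regular graph with parameters $(v,\kappa,\lambda,\lambda)$.
\end{proposition}

\begin{proof}
The diagonal of \eqref{eq:S2} gives $A\one=\kappa\one$. If $\xi$ and $\eta$ are linked, then $(S^2)_{\xi\eta}=S_{\xi\eta}(A^2)_{\xi\eta}$ by Proposition \ref{prop:tri}, so $(A^2)_{\xi\eta}=\lambda$ by \eqref{eq:S2}. Hence the traces of $A$, $A^2$ and $A^3$ are $0$, $v\kappa$ and $v\kappa\lambda$.

The matrix $K\circ K=q^2I+A$ is the Gram matrix of the vectors $q^{-1}u_\xi\otimes u_\xi$. So every eigenvalue of $A$ is at least $-q^2$, and the polynomial
\[
f(z)=(z+q^2)(z-q^2)^2=z^3-q^2z^2-q^4z+q^6
\]
is nonnegative on the spectrum of $A$. By \eqref{eq:num}, the trace of $f(A)$ equals
\[
v(\kappa\lambda-q^2\kappa+q^6)=v\lambda(\kappa-q^2)=f(\kappa).
\]
This is the contribution of the eigenvector $\one$ alone. Therefore all the eigenvalues of $A$ on $\one^\perp$ are $\pm q^2$. It follows that $A^2-q^4I=v^{-1}(\kappa^2-q^4)J=\lambda J$.
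\end{proof}

\subsection{The association scheme}

We now use the hyperplane in \eqref{eq:hyp}. For every $y\in\R^V$ it gives
\[
q\,(y\cdot u_\xi)=(y\otimes\one)\cdot(u_\xi\otimes u_\xi),
\]
whence $\col K\subseteq\col(K\circ K)$. It also gives $\one\in\col K$. So $\R^X$ is the orthogonal direct sum of the subspaces
\begin{gather*}
W_0=\R\one,\qquad W_1=\col K\cap\one^\perp,\\
W_2=\col(K\circ K)\cap\ker K,\qquad W_3=\ker(K\circ K).
\end{gather*}
Let $E_j$ be the orthogonal projection onto $W_j$, and let $m_j=\dim W_j$. From $K^2=qwK$ and Proposition \ref{prop:srg} we get
\begin{equation}\label{eq:spec}
J=vE_0,\quad K=qw(E_0+E_1),\quad K\circ K=q^2wE_0+2q^2(E_1+E_2).
\end{equation}
Thus on $W_0,W_1,W_2,W_3$ the matrix $A$ has the eigenvalues $\kappa,q^2,q^2,-q^2$, and $S$ has the eigenvalues $\kappa/q,\kappa/q,-q,-q$. Taking traces in \eqref{eq:spec}, we find
\[
m_0=1,\quad m_1=q^3-1,\quad m_2=\frac{q(q+1)(q^3-1)}2,\quad m_3=\frac{w(q^3+1)}2-1 .
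\]
In particular, all four projections are nonzero.

\begin{proof}[Proof of (a)]
Set
\[
A_0=I,\qquad A_1=\frac{A+S}2,\qquad A_2=J-I-A,\qquad A_3=\frac{A-S}2 .
\]
These are symmetric $(0,1)$-matrices with sum $J$. By Lemma \ref{lem:link}(iv), $A_1$ is the adjacency matrix of $\Delta_q$. All four lie in the 4-dimensional commutative algebra spanned by $E_0,\ldots,E_3$. Explicitly, $A_i=\sum_jP_{ji}E_j$ with
\[
P=\begin{pmatrix}
1&\frac{q(q+1)(q^2+q+1)}2&(q^2+1)(q^3-1)&\frac{q(q^3-1)}2\\[.06in]
1&\frac{q(q+1)^2}2&-(q^2+1)&-\frac{q(q^2+1)}2\\[.06in]
1&\frac{q(q-1)}2&-(q^2+1)&\frac{q(q+1)}2\\[.06in]
1&-\frac{q(q+1)}2&q^2-1&-\frac{q(q-1)}2
\end{pmatrix}.
\]
The first row shows that the $A_i$ are nonzero. Since they have disjoint supports, they form a basis of this algebra. Hence they define a 3-class association scheme, with primitive idempotents $E_j$ and first eigenmatrix $P$. We have $P_{ji}<P_{0i}$ for all $i,j\ge1$, so every nontrivial relation is connected and the scheme is primitive.

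The matrix $K$ takes the four distinct values $q,1,0,-1$ on the four relations. So $J$, $K$, $K\circ K$ and $K\circ K\circ K$ form a basis of the algebra. By \eqref{eq:spec}, the first $j+1$ of these matrices span the same space as $E_0,\ldots,E_j$. Therefore $E_j$ is an entrywise polynomial of degree $j$ in $K$, and hence in $E_1$. The scheme is $Q$-polynomial.

It remains to verify \eqref{eq:rec}. From \eqref{eq:spec},
\[
KA=qw(\kappa E_0+q^2E_1)=q^2K+q(q+1)J,
\]
that is,
\begin{equation}\label{eq:SA}
SA=AS=q^3I+q^2S-qA+q(q+1)J .
\end{equation}
Combining \eqref{eq:S2}, \eqref{eq:A2} and \eqref{eq:SA}, we obtain
\begin{align*}
4A_1^2&=(q^4+2q^3+\kappa)I+(\lambda+2q^2+2q)J+(\lambda+2q^2)S-2qA,\\
4A_1A_3&=A^2-S^2=\lambda(J-I-S).
\end{align*}
Substitute $S=A_1-A_3$, $A=A_1+A_3$ and $J=A_0+A_1+A_2+A_3$. The coefficient of $A_3$ in the first equation cancels, and we get
\begin{align}
A_1^2&=b_0A_0+\frac{q^2(q+3)}2A_1+c_2A_2,\notag\\
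A_1A_3&=b_2A_2+2b_2A_3,\label{eq:A13}
\end{align}
with $b_0$, $b_2$ and $c_2$ as in the statement. Finally,
\[
A_1A_2=b_0J-A_1-A_1^2-A_1A_3
\]
is a combination of $A_1,A_2,A_3$. Its coefficients at $A_1$ and $A_3$ are
\[
b_0-1-\frac{q^2(q+3)}2=\frac{(q-1)(q+2)(q^2+1)}2
\]
and
\[
b_0-2b_2=\frac{q(q+1)(q^2+1)}2 .
\]
Thus \eqref{eq:rec} holds, and $\Delta_q$ is distance-regular with the stated array.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\Delta_q$ has classical parameters $(3,b,\alpha,\beta)$. By \eqref{eq:class},
\[
b_2=b^2(\beta-\alpha[2]),\qquad a_3=[3](\beta-\alpha[2]-1),
\]
so $b^2a_3=[3](b_2-b^2)$. Since $a_3=2b_2$ by \eqref{eq:A13}, this becomes
\[
b_2(1+b-b^2)=b^2(1+b+b^2).
\]
As $b$ is a nonzero integer, the right-hand side is positive. Hence $1+b-b^2>0$, which forces $b=1$. Then $b_2=3$ and $q=2$.
\end{proof}

\subsection{The automorphism group}

Assume $q>2$, so that $q\ge8$. Let $G$ be the group of maps described in (c); its order is $3hq^3(q^2+q+1)$. The elements of $G$ permute the planes and preserve the function $(x,y)\mapsto\tr N(x+y)$, so they induce automorphisms of $\Delta_q$.

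The group $\F_{q^3}^*$ is transitive on the 2-dimensional subspaces of $V$. It is the direct product of $\F_q^*$ and the group of elements of norm $1$, because $N(t)=t^3$ on $\F_q^*$. Hence $G$ is transitive on the flags, as well as on the points.

We must show that the points can be recognized in the graph. Two vertices are linked exactly when their distance is $1$ or $3$, so automorphisms preserve linking. For distinct unlinked vertices $\xi,\eta$, let $M(\xi,\eta)$ be the set of the $\lambda$ vertices linked to both. Call the pair {\em thick} if some vertex $\zeta\neq\xi,\eta$ is linked to every element of $M(\xi,\eta)$.

\begin{lemma}\label{lem:thick}
\begin{itemize}
\item[(i)] Two distinct points form a thick pair, and so do two distinct flags on the same plane.
\item[(ii)] A point and a flag never form a thick pair.
\item[(iii)] Two flags on distinct parallel planes never form a thick pair.
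\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:link} and Lemma \ref{lem:norm}(i) throughout, and write $M$ for $M(\xi,\eta)$.

(i) For two points, take as $\zeta$ a third point of the line joining them. For two flags $(p,\Pi)$ and $(p',\Pi)$, the set $M$ consists of the $q^2$ points of $\Pi$ and of $\lambda-q^2>0$ flags. The plane of any such flag meets $\Pi$ in a line whose direction $\spn g$ satisfies $\rho_g(p+p')=0$. By Lemma \ref{lem:norm}(iv), there is only one such direction, and there are $q>2$ points $r\in\Pi$ with $\rho_g(p+r)=0$. For each of them, $(r,\Pi)$ is linked to all of $M$.

(ii) After a translation, the pair consists of the point $0$ and a flag $(p,\Pi)$, where $\Pi=p+\pi$ and $p\notin\pi$. Then $M$ contains flags on every plane through $0$ other than $\pi$. Suppose that a third vertex $\zeta$ is linked to all of $M$. No nonzero point lies on all these planes, so $\zeta$ is a flag. Its plane meets each of them in a line, and therefore has direction $\pi$. Write $\zeta=(r,sp+\pi)$ with $s\in\F_q$.

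Let $a\in\Pi$ and $0\ne g\in\pi$, and choose a flag $(c,\spn{a,g})$ in $M$. Its plane meets $\Pi$ in $a+\spn g$ and meets $sp+\pi$ in $sa+\spn g$. So $\rho_g(a+p)=\rho_g(a+c)$ and $\rho_g(sa+r)=\rho_g(sa+c)$. Adding these, we get
\begin{equation}\label{eq:ii}
\rho_g(a+p)+\rho_g(sa+r)=\rho_g(a)+\rho_g(sa).
\end{equation}
By \eqref{eq:rho1} this means $\rho_g(p)+\rho_g(r)=D(a,p+sr,g)^2$. The left-hand side does not depend on $a\in\Pi$, so $p+sr\in\pi$. Hence $(1+s^2)p\in\pi$, and $s=1$. Now \eqref{eq:ii} reads $\rho_g(p+r)=0$ for all nonzero $g\in\pi$. By Lemma \ref{lem:norm}(iv), $\zeta=(p,\Pi)$, a contradiction.

(iii) After a translation, $\xi=(0,\pi)$ and $\eta=(p,p+\pi)$ with $p\notin\pi$. Let $0\neq g\in\pi$, $x\in\pi$ and $e\in p+\pi$. The plane $x+\spn{e,g}$ meets $sp+\pi$ in the line $x+se+\spn g$, for every $s\in\F_q$. A flag $(c,x+\spn{e,g})$ linked to $\xi$ satisfies $\rho_g(x+c)=\rho_g(x)$, and so $\rho_g(x+se+c)=\rho_g(x)+\rho_g(se)$. On the other hand, for $r\in sp+\pi$ we have $\rho_g(x+se+r)=\rho_g(x)+\rho_g(se+r)$. By \eqref{eq:rho1}, such a flag is therefore linked to $(r,sp+\pi)$ if and only if
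\begin{equation}\label{eq:iii}
\rho_g(r)=D(se,r,g)^2 .
\end{equation}

As $e$ runs over $p+\pi$, the value $D(e,p,g)$ runs over $\F_q$. So for each $g$ we can choose $e_g\in p+\pi$ with $\rho_g(p)=D(e_g,p,g)^2$. By \eqref{eq:iii}, $M$ contains $q$ flags on each of the $q$ planes with direction $\spn{e_g,g}$.

Suppose that a third vertex $\zeta$ is linked to all of $M$. Since these $q$ planes are disjoint, $\zeta$ is a flag. Its plane meets $\spn{e_g,g}$ in a line, say with direction $\spn{g'}$. Two distinct flags of $M$ on $\spn{e_g,g}$, with points $c$ and $c'$, are both linked to $\xi$ and to $\zeta$. Thus $\rho_g(c+c')=\rho_{g'}(c+c')=0$, and Lemma \ref{lem:norm}(iv) gives $\spn{g'}=\spn g$. This holds for every nonzero $g\in\pi$, so the plane of $\zeta$ has direction $\pi$.

Write $\zeta=(r,sp+\pi)$, where $r=sp+y$ with $y\in\pi$. Then
\[
D(e_g,r,g)=sD(e_g,p,g)+D(p,y,g),
\]
and \eqref{eq:iii} becomes
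\[
\rho_g(r)=s^4\rho_g(p)+s^2D(p,y,g)^2\qquad\text{for all nonzero }g\in\pi .
\]
Take a basis $g_1,g_2$ of $\pi$, and add the equations for $g_1$, $g_2$ and $g_1+g_2$. By \eqref{eq:rho2}, the result is $D(g_1,g_2,r)=s^4D(g_1,g_2,p)$. But $D(g_1,g_2,r)=sD(g_1,g_2,p)$ and $D(g_1,g_2,p)\neq0$, so $s^4=s$. Since $h$ is odd, $s\in\{0,1\}$.

Thus $(sp,sp+\pi)$ is one of $\xi,\eta$. For every nonzero $g\in\pi$, this flag and $\zeta$ are linked to a common flag on $\spn{e_g,g}$, so $\rho_g(y)=0$. By Lemma \ref{lem:norm}(iv), $y=0$. Hence $\zeta\in\{\xi,\eta\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\varphi$ be an automorphism of $\Delta_q$, and consider the graph on $X$ whose edges are the thick pairs. By Lemma \ref{lem:thick}(i) and (ii), the points form a connected component of this graph, and this component is a clique of size $q^3$. So is its image $C$ under $\varphi$.

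Suppose that $C$ is not the set of points. Then, by Lemma \ref{lem:thick}(i), it consists of all the flags on $q$ planes. No two elements of $C$ are linked, so these planes are parallel by Lemma \ref{lem:link}(iii). This contradicts Lemma \ref{lem:thick}(iii).

Hence $\varphi$ permutes the points. The vector $u_\xi$, and with it the vertex $\xi$, is determined by the distances from $\xi$ to the points. So $\varphi$ is determined by its action on the points. It permutes the supports of the flags, which are the planes, and thus acts as a collineation of $\AG(3,q)$. By the fundamental theorem of affine geometry, after composing with an element of $G$ we may assume that $\varphi$ is $\F_q$-linear on $V$.

Let $\pi$ be a 2-dimensional subspace. The flag $(0,\pi)$ is mapped to some flag $(p,\varphi(\pi))$, so $\tr N(x)=\tr N(\varphi(x)+p)$ for all $x\in\pi$. Taking $x=0$ gives $\tr N(p)=0$, and then \eqref{eq:N} gives
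\[
\tr\big(N(x)+N(\varphi(x))\big)=\tr B(\varphi(x),p).
\]
The right-hand side is additive on $\pi$. Fix $x\in\pi$ and put $c=N(x)+N(\varphi(x))$. Then $t\mapsto\tr(ct^3)$ is additive on $\F_q$, that is,
\[
0=\tr\big(c(t^2s+ts^2)\big)=\tr\big((c^2t^4+ct)s^2\big)\qquad\text{for all }s,t\in\F_q .
\]
So $c^2t^4+ct=0$ for all $t\in\F_q$, and $c=0$ because $q>4$.

We conclude that $N(\varphi(x))=N(x)$ for all $x\in V$. In coordinates over $\F_q$ both sides are cubic forms, and they are equal as polynomials because $q>3$. Over $\F_{q^3}$, the right-hand side is the product of the three linear forms $x,x^q,x^{q^2}$, while the linear form $\varphi(x)$ divides the left-hand side. By unique factorization, $\varphi(x)=ax^{q^j}$ for some $j$ and some $a\in\F_{q^3}$. Necessarily $N(a)=1$, so $\varphi\in G$.
\end{proof}

\begin{remark}
Our construction needs $h$ to be odd. If $h$ is even, there is an element $z\in V\setminus\F_q$ with $z^3\in\F_q$. Then $\rho_1(1)=\rho_z(1)=0$, so Lemma \ref{lem:norm} fails for $\pi=\spn{1,z}$. We do not know whether the array in the Main Theorem is realized by some other graph when $q$ is a power of $4$.
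\end{remark}

\end{document}
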